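\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cdgs}{\operatorname{cd}_{\mathrm{GS}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}

\title{\bf Cohomological dimension of cosemisimple Hopf algebras\\ under twist deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

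\begin{document}
\maketitle

\begin{abstract}
We construct, in characteristic zero, a smooth cosemisimple Hopf algebra of cohomological dimension $3$ that has a 2-cocycle twist of infinite cohomological dimension. This answers negatively the cosemisimple case of two questions of Bichon: the cohomological dimension is not determined by the monoidal category of comodules, and it can differ from the Gerstenhaber-Schack dimension. The examples are quantum automorphism groups of Frobenius algebras. We compute the dimension on their whole monoidal equivalence class: it is $3$ if the Frobenius algebra is semisimple and infinite otherwise. Counterexamples in every positive characteristic are also given.
\end{abstract}

\tableofcontents

\section{Introduction}

The cohomological dimension $\cd(H)$ of a Hopf algebra generalizes both the dimension of an algebraic group and the cohomological dimension of a discrete group. It depends only on the product of $H$. The representation theory of the corresponding quantum group is instead encoded in the monoidal category of $H$-comodules, and a 2-cocycle twist changes the product while keeping this category. Bichon asked in \cite{Bi16} whether Hopf algebras with equivalent monoidal categories of comodules have the same cohomological dimension. He also asked whether $\cd(H)$ equals the Gerstenhaber-Schack dimension $\cdgs(H)$, a monoidal invariant that bounds it from above.

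The first question has a positive answer under Calabi-Yau and smoothness hypotheses \cite{WYZ}. More generally it has a positive answer whenever both dimensions are finite; this follows from work of Ren and Zhu and is proven directly in \cite{Bi26}. Finiteness itself is not a monoidal invariant, as shown by Zhu \cite{Zhu} with Hopf algebras that are not cosemisimple. For cosemisimple Hopf algebras one can average with the Haar functional, and the known results point towards a positive answer: $\cd(H)=\cdgs(H)$ holds if $S^4=\id$ \cite{Bi18}, and also if $\cdgs(H)$ is finite \cite{Bi22}. To our knowledge both questions have remained open for general cosemisimple Hopf algebras.

In this paper we answer both negatively. To a Frobenius algebra $(R,\phi)$ is attached the Hopf algebra $A(R,\phi)$ of its quantum automorphisms. We work in characteristic zero, and require that $\phi(1)=1$ and that the product of $R$ annihilates the Casimir tensor. The resulting Hopf algebras are cosemisimple and form a single monoidal equivalence class. We prove that $\cd A(R,\phi)$ is $3$ if $R$ is semisimple and infinite otherwise (Theorem \ref{main}). Both cases occur with $\dim R=9$, and the two Hopf algebras so obtained are 2-cocycle twists of each other (Corollary \ref{char0}). A graded variant gives counterexamples in characteristic $p$ (Theorem \ref{charp}).

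The method is the one used by Aschieri, Bieliavsky, Pagani and Schenkel \cite{ABPS} to deform principal bundles. A twist acts simultaneously on a Hopf algebra, on its comodule algebras and on their relative Hopf modules. A statement about equivariant maps can therefore be checked in whichever model is convenient, and then holds in all of them. We apply this twice. A splitting property of relative Hopf modules is checked on a Grassmann algebra, and shows that the dimension is infinite unless $R$ is semisimple. A resolution of the trivial module of length three is checked on diagrams, and is exact for every $R$. Its terms become projective when $R$ is semisimple, through a splitting that is not equivariant. The counterexample arises because a twist can turn a local algebra into a matrix algebra.

Several ingredients have precedents. The Hopf algebras $A(R,\phi)$ go back to \cite{Wang,Ban}, and for nonzero values of the parameter $c$ below their monoidal equivalences were studied in \cite{Mro}. Resolutions of length three for free orthogonal quantum groups are due to \cite{CHT}, and their transport along monoidal equivalences to \cite{Bi13}; see \cite{Bi16} for quantum automorphism groups. Resolutions of this kind in terms of annular Temperley-Lieb diagrams appear in \cite{PSV}. We need a degenerate value of the loop parameters, so we give a complete proof. The occurrence of $\mathfrak{osp}(1|2)$ at this value is known, cf.\ \cite{MPS}. The new point is that at this value the category is still semisimple, while projectivity of the resolution depends on the fiber functor. Our construction is not unitary, and we leave open the restriction of the two questions to compact quantum groups.

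\medskip
The paper is organized as follows. In \S\ref{sec:back} we collect the facts we use on cohomological dimension, twists and Frobenius algebras. The main results are in \S\ref{sec:main}, where we describe the monoidal equivalence class, twist relative Hopf modules and construct the resolution. In \S\ref{sec:app} we deduce the counterexamples. Appendix \ref{app} contains the computations with the Grassmann algebra.

\section{Background}\label{sec:back}

\paragraph{Notation:}
The field $k$ is algebraically closed and $\ot=\ot_k$. Modules and comodules are right ones, and coactions are written $v\mapsto v_{(0)}\ot v_{(1)}$. Functors are $k$-linear and monoidal functors are strong. Two Hopf algebras are \emph{monoidally equivalent} if their monoidal categories of comodules are equivalent.

\subsection{Cohomological dimension}

For a Hopf algebra $H$, $\cd(H)$ is the projective dimension of the trivial module $k$. It equals the right global dimension of $H$ \cite{LL}. We call $H$ \emph{smooth} if $k$ has a finite resolution by finitely generated projective modules. The dimension $\cdgs(H)$ is the supremum of the $n$ for which $\Ext^n(k,-)$ is nonzero on the category of Yetter-Drinfeld modules. We only use the following result of \cite{Bi16}:
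\begin{equation}\label{GS}
\cd(H')\le\cdgs(H')=\cdgs(H)\qquad\text{if $H$ and $H'$ are monoidally equivalent.}
\end{equation}

\subsection{Deformations by 2-cocycles and fiber functors}\label{sec:twist}

A convolution invertible 2-cocycle $\gamma:H\ot H\to k$ defines a Hopf algebra $H_\gamma$, with the coalgebra structure of $H$ and the product
$\gamma(h_{(1)}\ot h'_{(1)})\,h_{(2)}h'_{(2)}\,\bar\gamma(h_{(3)}\ot h'_{(3)})$.
It is monoidally equivalent to $H$, see \cite[\S2.2]{ABPS}.

Given an $H$-comodule algebra $R$, a \emph{relative Hopf module} is an $H$-comodule $M$ with a colinear $R$-action $M\ot R\to M$. A monoidal equivalence carries $R$ to a comodule algebra $R'$, and induces an equivalence between the relative Hopf modules over $R$ and those over $R'$.

Let $\T$ be a small rigid monoidal category with finite-dimensional morphism spaces and $\End(\mathbf 1)=k$. We call $\T$ \emph{semisimple} if its completion $\overline\T$ under finite direct sums and direct summands is semisimple. A \emph{fiber functor} is a monoidal functor $\omega$ from $\T$ to finite-dimensional vector spaces. It defines the Hopf algebra of matrix coefficients
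\[
H_\omega=\int^{X\in\T}\omega(X)^*\ot\omega(X).
\]

\begin{prop}\label{TK}
Let $\T$ be semisimple and let $\omega,\omega'$ be fiber functors.
\begin{itemize}
\item[(i)] The functor $\omega$ induces a monoidal equivalence between $\overline\T$ and the finite-dimensional $H_\omega$-comodules. In particular $H_\omega$ and $H_{\omega'}$ are cosemisimple and monoidally equivalent.
\item[(ii)] If $\dim\omega(Y)=\dim\omega'(Y)$ for all simple $Y\in\overline\T$, then $H_{\omega'}\simeq(H_\omega)_\gamma$ for a 2-cocycle $\gamma$.
\end{itemize}
\end{prop}
\begin{proof}
On $\overline\T$ the functor $\omega$ is exact. It is faithful because $\mathbf 1$ is a summand of $Y\ot Y^*$ for $Y\neq0$. Thus (i) is the reconstruction theorem \cite[\S5.4]{EGNO}.

In (ii), semisimplicity gives an isomorphism $\omega\simeq\omega'$ of linear functors. Hence $\omega'$ is the forgetful functor on $H_\omega$-comodules with a different monoidal structure. Such a structure has the form $v\ot v'\mapsto v_{(0)}\ot v'_{(0)}\,\bar\gamma(v_{(1)}\ot v'_{(1)})$ for a 2-cocycle $\gamma$, and the Hopf algebra it reconstructs is $(H_\omega)_\gamma$, cf.\ \cite{Sch}.
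\end{proof}

\subsection{Frobenius algebras and their diagrams}\label{sec:frob}

A Frobenius algebra $(R,\phi)$ is a finite-dimensional algebra, with product $\mu$ and unit $\eta$, together with a functional $\phi$ such that the form $\phi(ab)$ is nondegenerate. Choose bases $x_i,y_i$ with $\phi(y_ix_j)=\delta_{ij}$. The \emph{Casimir tensor} $\sum_i x_i\ot y_i$ defines the coproduct
\begin{equation}\label{cas}
\delta(r)=\sum_i rx_i\ot y_i=\sum_i x_i\ot y_ir .
\end{equation}
The Nakayama automorphism $\nu$ is determined by $\phi(\nu(a)b)=\phi(ba)$. It is an algebra automorphism preserving $\phi$, and
\begin{equation}\label{nak}
\nu(a)=\sum_i\phi(x_ia)\,y_i,\qquad \sum_i y_i\ot x_i=\sum_i\nu(x_i)\ot y_i .
\end{equation}

\begin{defi}
The Frobenius algebra $(R,\phi)$ has \textbf{index} $c\in k$ if $\phi(1)=1$ and $\sum_ix_iy_i=c1$.
\end{defi}

\begin{ex}\label{matrix}
Let $R=M_n(k)$ and $\phi(r)=\tr(Er)$, with $E$ invertible. The basis dual to the matrix units $e_{ab}$ is $E^{-1}e_{ba}$, so
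\begin{equation}\label{higman}
\sum_i x_i\,r\,y_i=\tr(rE^{-1})\,1 .
\end{equation}
If $\tr E=1$, the index is $\tr(E^{-1})$. In characteristic zero, $E=\frac13\operatorname{diag}(2,2,-1)$ gives index $0$.
\end{ex}

\begin{ex}\label{local}
Let $s\ge2$, and let $t\in k$ satisfy $t+t^{-1}=-s$. Let $L_s$ be the algebra with basis $1,\theta_1,\dots,\theta_s,w$, in which
\[
\theta_1\theta_2=w,\qquad\theta_2\theta_1=tw,\qquad\theta_i^2=w\quad(i\ge3),
\]
and all other products of two of the elements $\theta_i,w$ vanish. It is local and not semisimple. Put $\phi(1)=\phi(w)=1$ and $\phi(\theta_i)=0$. The dual basis is $w,t^{-1}\theta_2,\theta_1,\theta_3,\dots,\theta_s,1-w$. Hence $\sum_ix_iy_i=(t+t^{-1}+s)w=0$, and the index is $0$. The algebra $\Lambda:=L_2$ is the Grassmann algebra on two generators.
\end{ex}

Let $\T_c$ be the following shaded Temperley-Lieb category. Its objects are the integers $n\ge0$. A diagram from $m$ to $n$ consists of disjoint strings in a rectangle, with $2m$ endpoints at the bottom and $2n$ at the top. The regions are shaded alternately, the leftmost being unshaded. A closed loop is removed with a factor $1$ if the region just inside it is shaded, and with a factor $c$ otherwise. The isotopy classes of diagrams without loops form a basis of $\Hom(m,n)$. Their shaded regions correspond to the noncrossing partitions of the $m+n$ shaded boundary intervals. We call a shaded strip between two parallel strings a \emph{band}.

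The category $\T_c$ is generated by two caps $\mu:2\to1$, $\phi:1\to0$ and two cups $\delta:1\to2$, $\eta:0\to1$. Its relations are those of a Frobenius algebra of index $c$. Indeed, straightening a string gives the unit and counit axioms, exchanging the heights of two extrema gives (co)associativity and the Frobenius identities, and the loop rules read $\phi\eta=1$ and $\mu\delta=c$. Thus the fiber functors on $\T_c$ are, up to isomorphism, the functors $\omega_R(n)=R^{\ot n}$ with $(R,\phi)$ of index $c$.

\begin{defi}
The \textbf{quantum automorphism Hopf algebra} of $(R,\phi)$ is $A(R,\phi):=H_{\omega_R}$.
\end{defi}

This is the universal algebra $A$ with a linear map $\alpha:R\to R\ot A$ for which $\mu,\eta,\delta,\phi$ are colinear. In particular $R$ is an $A$-comodule algebra, and $A$ is generated by the elements
\[
u(a,b):=\phi(ab_{(0)})\,b_{(1)},\qquad a,b\in R .
\]

\begin{lem}\label{dim}
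Let $\T_c$ be semisimple, and let $(R,\phi)$ and $(R',\phi')$ have index $c$. If $\dim R=\dim R'$, then $A(R',\phi')$ is a 2-cocycle twist of $A(R,\phi)$.
\end{lem}
\begin{proof}
Every basis diagram in $\End(n)$ other than the identity factors through some $m<n$. Hence $n$ contains at most one simple object that does not occur in a smaller $m$, and contains it once. By induction the objects $n$ span the Grothendieck group of $\overline{\T}_c$. So Proposition \ref{TK}(ii) applies.
\end{proof}

\section{Twisting of quantum automorphism groups}\label{sec:main}

We proceed in three steps:
\begin{itemize}
\item[\S\ref{sec:rel}] For index $0$ we transport relative Hopf modules from $\Lambda$ to an arbitrary $R$. This gives a necessary condition for finite cohomological dimension.
\item[\S\ref{sec:res}] For every $c$ such that $\T_c$ is semisimple we construct a resolution of the trivial module, by an argument that does not depend on $R$.
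\item[\S\ref{sec:comb}] We show that the resolution is projective when $R$ is semisimple, and combine the results.
\end{itemize}

\subsection{Twisting of relative Hopf modules}\label{sec:rel}

In this subsection $k$ has characteristic zero. The following two facts are proven in Appendix \ref{app}.

\begin{prop}\label{grass}
\begin{itemize}
\item[(i)] The category $\T_0$ is semisimple.
\item[(ii)] For every finite-dimensional relative Hopf module $M$ over the $A(\Lambda,\phi)$-comodule algebra $\Lambda$, the action $M\ot\Lambda\to M$ has a $\Lambda$-linear and colinear section.
\end{itemize}
\end{prop}

\begin{lem}\label{flat}
If $(R,\phi)$ has index $0$, every relative Hopf module over the $A(R,\phi)$-comodule algebra $R$ is flat as an $R$-module.
\end{lem}
\begin{proof}
By Propositions \ref{TK} and \ref{grass}(i), there is a monoidal equivalence between $A(\Lambda,\phi)$ and $A(R,\phi)$ that carries the algebra $\Lambda$ to $R$. It carries the sections of Proposition \ref{grass}(ii) to sections. So a finite-dimensional relative Hopf module $M$ over $R$ is a direct summand of the free $R$-module $M\ot R$.

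An arbitrary relative Hopf module is the directed union of the finite-dimensional ones $YR$, where $Y$ runs over its finite-dimensional subcomodules. It is therefore flat.
\end{proof}

\begin{prop}\label{infinite}
If $(R,\phi)$ has index $0$ and $R$ is not semisimple, then $\cd A(R,\phi)=\infty$.
\end{prop}
\begin{proof}
Put $A=A(R,\phi)$ and let $V$ be a finite-dimensional $R$-module. For an $A$-module $W$, the space $V\ot W$ is an $R$-module via
\begin{equation}\label{diag}
(v\ot\xi)\,r=vr_{(0)}\ot\xi r_{(1)} .
\end{equation}
The functor $W\mapsto V\ot W$ is exact, preserves direct sums and sends $k$ to $V$. With the coaction $\id\ot\Delta$, the module $V\ot A$ is a relative Hopf module, so it is flat by Lemma \ref{flat}. Hence the functor sends projective $A$-modules to flat $R$-modules.

If $\cd(A)$ is finite, it follows that $V$ has finite flat dimension, and thus finite projective dimension. Since $R$ is self-injective, $V$ is projective. As $V$ was arbitrary, $R$ is semisimple.
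\end{proof}

\subsection{A resolution common to all twists}\label{sec:res}

Now let $k$ have any characteristic, and assume that $\T_c$ is semisimple. Fix $(R,\phi)$ of index $c$ and put $A=A(R,\phi)$.

We use shaded diagrams in an annulus, up to isotopy fixing the boundary, cf.\ \cite{GL}. The outer circle carries $2n$ endpoints on its lower half, and its top point lies in an unshaded region. Contractible loops are removed as before, and noncontractible loops are kept. We consider three spaces of such diagrams:
\begin{itemize}
\item[-] $P_0(n)$: the inner circle has no endpoints and lies in an unshaded region;
\item[-] $Q(n)$: the inner circle has no endpoints and lies in a shaded region;
\item[-] $P_1(n)$: the inner circle has two endpoints, its lower arc being shaded and its upper arc unshaded.
\end{itemize}
In each case the diagrams without contractible loops form a basis. Attaching diagrams of $\T_c$ to the outer endpoints makes $P_0$, $Q$ and $P_1$ contravariant functors from $\T_c$ to vector spaces.

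Gluing a diagram into the hole defines the following natural transformations.
\begin{itemize}
\item[-] The maps $p_+:P_1\to P_0$ and $p_-:P_1\to Q$ join the two inner endpoints by an arc passing, respectively, below and above a smaller hole.
\item[-] The maps $\iota_+:P_0\to P_1$ and $\iota_-:Q\to P_1$ add a string with both ends on the inner circle, running parallel to its lower, respectively upper, arc.
\item[-] The map $\rho:P_1\to P_1$ is the Dehn twist along the inner circle.
\item[-] The map $\epsilon:P_0\oplus Q\to\Hom(-,0)$ fills the hole.
\end{itemize}

\begin{lem}\label{tree}
The following sequence of functors is exact:
\begin{equation}\label{annular}
0\to P_0\oplus Q\xrightarrow{\ \iota_++\iota_-\ }P_1\xrightarrow{\ 1-\rho\ }P_1\xrightarrow{\ (p_+,-p_-)\ }P_0\oplus Q\xrightarrow{\ \epsilon\ }\Hom(-,0)\to0 .
\end{equation}
Moreover $p_-$ is surjective.
\end{lem}
\begin{proof}
Fix $n$. The basis of $P_0(n)\oplus Q(n)$ is indexed by triples $(D,f,l)$. Here $D$ is a diagram without loops in the disc, $f$ is the region of $D$ in which the hole is placed, and $l\ge0$ is the number of loops around the hole.

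In a basis diagram of $P_1(n)$ the two inner endpoints are either joined to each other or both joined to the outer circle. The maps $\iota_\pm$ put the diagrams of the first kind in bijection with the triples $(D,f,l)$, and $\rho$ fixes these diagrams. On the diagrams of the second kind $\rho$ generates a free action of $\mathbb Z$, because it changes the winding number of a through string by one. Shrinking the hole to a point identifies the orbits with the pairs $(D,\sigma)$, where $\sigma$ is a string of $D$.

This proves exactness at the first two terms. It also shows that the cokernel of $1-\rho$ has a basis consisting of the triples $(D,f,l)$ and the pairs $(D,\sigma)$. We have $p_\pm\rho=p_\pm$, and on this basis $(p_+,-p_-)$ acts by
\begin{align}
(D,f,l)&\longmapsto\pm\big((D,f,l+1)-\kappa\,(D,f,l)\big),\label{ray}\\
(D,\sigma)&\longmapsto(D,f_+,0)-(D,f_-,0).\label{edge}
\end{align}
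In \eqref{ray}, one of $p_\pm$ closes the inner string to a noncontractible loop. The other closes it to a contractible loop, whose value is $\kappa\in\{1,c\}$. In \eqref{edge}, $f_+$ and $f_-$ are the unshaded and the shaded region adjacent to $\sigma$.

Whatever the values of $\kappa$, the vectors \eqref{ray} are linearly independent, and the triples $(D,f,0)$ form a basis of the quotient by their span. For fixed $D$, the regions and the strings of $D$ are the vertices and the edges of a tree, and \eqref{edge} is its boundary map. This map is injective, and its cokernel is one-dimensional, spanned by any vertex. Finally $\epsilon p_+=\epsilon p_-$ and $\epsilon(D,f,0)=D$. This proves exactness at the remaining terms.

In a basis diagram of $Q(n)$, the shaded region containing the hole is bounded by at least one string or loop. Pushing this onto the hole gives a preimage under $p_-$.
\end{proof}

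We turn \eqref{annular} into a sequence of $A$-modules. For a contravariant functor $F$ from $\T_c$ to vector spaces, put
\[
|F|=\int^{n\in\T_c}F(n)\ot R^{\ot n}.
\]
Then $|\Hom(-,m)|=R^{\ot m}$. Since $\T_c$ is semisimple, short exact sequences of such functors split, so $F\mapsto|F|$ is exact.

\begin{lem}\label{real}
There are isomorphisms $|P_0|\simeq A$ and $|P_1|\simeq R\ot A$ with the following properties. Every map between $|P_0|$ and $|P_1|$, or from one of them to itself, that is given by gluing a diagram into the hole is right $A$-linear. The map $|\iota_+|$ is $a\mapsto1\ot a$, the restriction of $|\epsilon|$ to $A$ is the counit, and $e:=|\iota_-p_-|$ is
\begin{equation}\label{e}
e(r\ot a)=\sum_{i,j}y_i\,r\,x_j\ot u(x_i,y_j)\,a .
\end{equation}
\end{lem}
\begin{proof}
Let $d\in\{0,1\}$. Cut the annulus along the segment joining the top points of the two circles. For a diagram in $P_d(n)$ both ends of the cut lie in unshaded regions. So the diagram, if transverse to the cut, crosses it in some number $m$ of bands, and cutting gives an element of $\Hom(n,m+d+m)$.

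A generic isotopy is a sequence of isotopies of the cut diagram and of passages of a cap or a cup across the cut. Contractible loops can be moved off the cut. Therefore $P_d(n)$ is the quotient of $\bigoplus_m\Hom(n,m+d+m)$ by the relations that slide a morphism of $\T_c$ from the right group of bands to the left one.

It follows that $|P_d|$ is the quotient of $\bigoplus_mR^{\ot m}\ot R^{\ot d}\ot R^{\ot m}$ by the same relations. Identify the left factor with the dual of the right one through the nested pairings $\phi\mu$. The sliding relations then become the defining relations of the coend $A$, and we obtain $|P_d|\simeq R^{\ot d}\ot A$. Explicitly,
\[
a_m\ot\dots\ot a_1\ot r\ot b_1\ot\dots\ot b_m\longmapsto r\ot u(a_1,b_1)\cdots u(a_m,b_m).
\]
A diagram glued into the hole acts on the middle factor $r$ and inserts new bands inside the existing ones. It thus multiplies the $A$-component on the left, and is right $A$-linear.

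The formulas for $|\iota_+|$ and $|\epsilon|$ follow, the latter because $\varepsilon(u(a,b))=\phi(ab)$. The diagram $\iota_-p_-$ is a shaded ring attached to both circles. Cut open, it is the morphism $(\id\ot\delta)\delta:1\to3$. By \eqref{cas} this sends $r$ to $\sum_{i,j}x_i\ot y_irx_j\ot y_j$, which gives \eqref{e}.
\end{proof}

\begin{prop}\label{resolution}
Let $N\subseteq R\ot A$ be the image of $e$. There is an exact sequence of $A$-modules
\begin{equation}\label{res}
0\longrightarrow A\oplus N\longrightarrow R\ot A\longrightarrow R\ot A\longrightarrow A\oplus N\longrightarrow k\longrightarrow0 ,
\end{equation}
whose first map is $(a,\xi)\mapsto1\ot a+\xi$.
\end{prop}
\begin{proof}
Apply $|\cdot|$ to \eqref{annular}. Since $p_-$ is surjective and $\iota_-$ is injective, $|\iota_-|$ identifies $|Q|$ with $N$, and $|p_-|$ becomes $e:R\ot A\to N$. By Lemma \ref{real} the first three maps are $A$-linear. The cokernel of the third is a one-dimensional module onto which $A$ maps by the counit, so it is the trivial module.
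\end{proof}

\subsection{The cohomological dimension}\label{sec:comb}

Equivariant maps gave us the sequence \eqref{res} for every $R$. The projectivity of its terms depends on the product of $R$.

\begin{prop}\label{finite}
Let $\T_c$ be semisimple and let $(R,\phi)$ have index $c$. If $R$ is semisimple, then $A=A(R,\phi)$ is smooth and $\cd(A)=3$.
\end{prop}
\begin{proof}
The map $\beta=(\nu\ot\id)\alpha:R\to R\ot A$ is a unital algebra map. By \eqref{nak}, $\beta(b)=\sum_iy_i\ot u(x_i,b)$. The algebra $R\ot R^{op}$ acts on $R\ot A$ by the right $A$-linear maps
\[
(b\ot b')\triangleright\xi=\beta(b)\,\xi\,(b'\ot1),
\]
and \eqref{e} says that $e$ is the action of $\tau=\sum_jy_j\ot x_j$.

Since $R\ot R^{op}$ is semisimple, it contains an element $\tau'$ with $\tau\tau'\tau=\tau$. The action of $\tau\tau'$ is then an $A$-linear idempotent with image $N$. Thus $N$ is a direct summand of $R\ot A$, and \eqref{res} is a resolution by finitely generated projective modules. Hence $A$ is smooth and $\cd(A)\le3$.

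The automorphism $\nu^{-2}$ of $(R,\phi)$ defines a character $\chi$ of $A$ with $(\id\ot\chi)\alpha=\nu^{-2}$. Let $k_\chi$ be the corresponding left module. After applying $-\ot_Ak_\chi$, the map $e$ becomes, by \eqref{nak},
\[
r\longmapsto\sum_j\nu^{-1}(y_j)\,r\,x_j=\sum_jx_j\,r\,y_j .
\]
By \eqref{higman}, applied to each matrix block, its image is the center $Z(R)$. Since $N$ is a direct summand, the first map of \eqref{res} becomes the sum map $k\oplus Z(R)\to R$. This is not injective, so $\operatorname{Tor}^A_3(k,k_\chi)\ne0$.
\end{proof}

\begin{thm}\label{main}
Let $k$ have characteristic zero. The Hopf algebras $A(R,\phi)$, with $(R,\phi)$ of index $0$, are cosemisimple and form a complete monoidal equivalence class. For all of them $\cdgs A(R,\phi)=\infty$, while
\[
\cd A(R,\phi)=\begin{cases}3&\text{if $R$ is semisimple,}\\ \infty&\text{otherwise.}\end{cases}
\]
In the first case $A(R,\phi)$ is smooth.
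\end{thm}
\begin{proof}
These Hopf algebras are cosemisimple and monoidally equivalent by Propositions \ref{TK} and \ref{grass}(i). Any Hopf algebra monoidally equivalent to them is reconstructed from a fiber functor on $\T_0$, so it is one of them. The values of $\cd$ are given by Propositions \ref{infinite} and \ref{finite}. Since the class contains $A(\Lambda,\phi)$, the value of $\cdgs$ follows from \eqref{GS}.
\end{proof}

\section{Applications}\label{sec:app}

We first make Theorem \ref{main} explicit, and then use Proposition \ref{finite} with a generic index to treat positive characteristic.

\subsection{A 2-cocycle twist in characteristic zero}

\begin{cor}\label{char0}
Let $k$ have characteristic zero, and let
\[
A=A\big(M_3(k),\tr(E\,\cdot)\big),\qquad E=\tfrac13\operatorname{diag}(2,2,-1).
\]
Then $A$ is a finitely presented, smooth, cosemisimple Hopf algebra, and there is a 2-cocycle $\gamma$ on $A$ such that
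\[
\cd(A)=3,\qquad\cd(A_\gamma)=\infty,\qquad\cdgs(A)=\infty .
\]
\end{cor}
\begin{proof}
The algebras $M_3(k)$ and $L_7$ of Examples \ref{matrix} and \ref{local} both have index $0$ and dimension $9$. By Lemma \ref{dim}, $A(L_7,\phi)\simeq A_\gamma$ for some $\gamma$. Now apply Theorem \ref{main}.
\end{proof}

\begin{rem}
In particular smoothness of cosemisimple Hopf algebras is not preserved by twists. The sequence \eqref{res} is exact over both $A$ and $A_\gamma$; what the twist destroys is the projectivity of $N$. Tensoring with the group algebra of $\mathbb Z^{d-3}$ replaces the value $3$ by any $d\ge3$.
\end{rem}

\subsection{Graded Frobenius algebras and positive characteristic}

Let $k$ have characteristic $p>0$, let $c\in k$ be transcendental over $\mathbb F_p$, and put $G=\mathbb Z/p$.

We consider Frobenius algebras with a grading $R=\bigoplus_{g\in G}R_g$ such that $\phi(R_g)=0$ for $g\ne0$. The Casimir tensor is then a sum of components $z_g\in R_g\ot R_{-g}$. We say that $R$ has \emph{graded index} $c$ if $\phi(1)=1$ and $\mu(z_g)=c1$ for every $g$.

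Let $\T_c^G$ be the category whose objects are the words in $G$, regarded as labels of the shaded boundary intervals. Its morphisms are spanned by those basis diagrams of $\T_c$ in which, for each shaded region, the lower labels and the upper labels have the same sum. These are the partition categories of quantum reflection groups \cite{BV}.

A Frobenius algebra of graded index $c$ defines a fiber functor $(g_1,\dots,g_n)\mapsto R_{g_1}\ot\dots\ot R_{g_n}$. Indeed the Frobenius relations of \S\ref{sec:frob} hold for the homogeneous components of $\mu$ and $\delta$, and each homogeneous loop $\mu\delta$ has value $c$. We denote the resulting Hopf algebra by $A^G(R,\phi)$. It has the same universal property as $A(R,\phi)$, with the additional condition $\alpha(R_g)\subseteq R_g\ot A^G(R,\phi)$.

\begin{ex}\label{graded}
Choose nonzero scalars $s_i$, $i\in G$, with sum $1$. Let $V_i=k^2$, and let $E_i\in\End(V_i)$ be the diagonal matrix whose entries are the roots of $X^2-s_iX+s_i/c$. Then $\tr E_i=s_i$ and $\tr(E_i^{-1})=c$. Define
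\[
R=\End\Big(\bigoplus_iV_i\Big),\qquad R_g=\bigoplus_i\Hom(V_i,V_{i+g}),\qquad\phi=\tr\Big(\bigoplus_iE_i\ \cdot\Big).
\]
The dual bases of Example \ref{matrix} show that $R$ has graded index $c$. So does the algebra $R'=R_0\ot kG$, graded by the second factor, with $\phi'$ equal to $\phi$ in degree $0$. Note that $\dim R_g=\dim R'_g$ for all $g$.
\end{ex}

\begin{lem}\label{ssp}
The categories $\T_c^G$ and $\T_c$ are semisimple.
\end{lem}
\begin{proof}
For a word $X$ of length $n$, the bases of $\Hom(X,\mathbf1)$ and $\Hom(\mathbf1,X)$ are indexed by the same set of noncrossing partitions. Write $|\pi|$ for the number of blocks of $\pi$, and $\vee$ for the join among all partitions. Composition pairs $\pi$ with $\pi'$ to give $c^{\,b(\pi,\pi')}$, where
\[
b(\pi,\pi')=n-|\pi|-|\pi'|+|\pi\vee\pi'|
\]
is the first Betti number of the shaded part of the closed diagram. For $\pi\neq\pi'$ we have $2b(\pi,\pi')<b(\pi,\pi)+b(\pi',\pi')$. So the determinant of the pairing is a monic polynomial in $c$ over $\mathbb F_p$, and is nonzero. By rigidity, the categorical trace form on $\End(X)$ is nondegenerate for every finite direct sum $X$ of words.

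Let $\omega$ be one of the fiber functors of Example \ref{graded}. The categorical trace of $f\in\End(X)$ is the ordinary trace of $\omega(f)$ composed with the tensor powers of $\nu^{-1}$. These commute with $\omega(f)$, so nilpotent endomorphisms have trace zero. Hence the radical of $\End(X)$ lies in the kernel of the trace form, and vanishes. This proves that $\T_c^G$ is semisimple. The category $\T_c$ is its full subcategory of words with all labels $0$.
\end{proof}

We use a theorem of Bergman \cite[\S5]{Ber}: if a universal isomorphism between two nonzero finitely generated projective modules is adjoined to a $k$-algebra of right global dimension at most $d$, where $d\ge1$, then the resulting algebra has right global dimension at most $d$.

\begin{thm}\label{charp}
Let $R$ and $R'$ be as in Example \ref{graded}. The Hopf algebras $H=A^G(R,\phi)$ and $H'=A^G(R',\phi')$ are cosemisimple and are 2-cocycle twists of each other. They satisfy
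\[
\cd(H)\le3,\qquad\cd(H')=\cdgs(H)=\infty .
\]
\end{thm}
\begin{proof}
Every basis endomorphism of a word, other than the identity, factors through a shorter word. As in Lemma \ref{dim}, the words therefore span the Grothendieck group. The first claim follows from Lemma \ref{ssp} and Proposition \ref{TK}.

\emph{The dimension of $H'$.} The grading of $R'$ is a coaction of $kG$, and defines a Hopf algebra map $H'\to kG$. Let $V$ be a simple $R_0$-module, regarded as an $R'$-module on which $G$ acts trivially. Formula \eqref{diag}, followed by restriction to $kG\subseteq R'$, gives an exact functor $W\mapsto V\ot W$ from $H'$-modules to $kG$-modules. If $W$ is inflated from $kG$, its image is $W^{\oplus2}$. So the composition
\[
\Ext^n_{kG}(k,k)\longrightarrow\Ext^n_{H'}(k,k)\longrightarrow\Ext^n_{kG}(k^2,k^2)
\]
is injective. The first group is nonzero for all $n$. Hence $\cd(H')=\infty$, and $\cdgs(H)=\infty$ by \eqref{GS}.

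\emph{The dimension of $H$.} Let $A_0=A(R_0,\phi)$, with coaction $\alpha_0$. By Proposition \ref{finite}, $\cd(A_0)=3$. We claim that $H$ is universal among algebras $T$ equipped with an algebra map $A_0\to T$ and a degree-preserving algebra map $\alpha:R\to R\ot T$ extending $\alpha_0$.

For such an $\alpha$ the maps $\mu,\eta,\phi$ and the tensor $z_0$ are colinear. We only have to check that each $z_g$ is, since $\delta$ is built from these tensors and $\mu$. By \eqref{cas},
\begin{equation}\label{zg}
(r\ot1)\,z_0=z_g\,(1\ot r)\qquad\text{for }r\in R_g .
\end{equation}
Choose an invertible element $v\in R_g$, so that $z_g=(v\ot1)z_0(1\ot v^{-1})$. The tensor product coaction sends $z_g$ to
\[
\alpha(v)_{13}\,(z_0\ot1)\,\alpha(v^{-1})_{23}
=(z_g\ot1)\,\alpha(v)_{23}\,\alpha(v^{-1})_{23}=z_g\ot1,
\]
where the first equality uses \eqref{zg}. This proves the claim.

Let $f_i\in\End(V_i)$ be the first diagonal matrix unit. The matrix algebra $R$ is obtained from $R_0$ by universally adjoining, for each $i\ne0$, elements $v_i\in f_iR_if_0$ and $v_i'\in f_0R_{-i}f_i$ with $v_iv_i'=f_i$ and $v_i'v_i=f_0$. Consider the finitely generated projective $A_0$-modules
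\[
M_{j,i}=\alpha_0(f_i)\,(V_j\ot A_0).
\]
Choosing $\alpha(v_i)\in R_i\ot T$ and $\alpha(v_i')\in R_{-i}\ot T$ subject to these relations is the same as choosing isomorphisms
\[
M_{j,0}\ot_{A_0}T\simeq M_{j+i,i}\ot_{A_0}T,\qquad j\in G .
\]
So $H$ is obtained from $A_0$ by successively adjoining $p(p-1)$ universal isomorphisms between finitely generated projective modules.

It remains to see that these modules are nonzero at every stage, and it suffices to check this over $H$. Let $h$ be the Haar functional of $H$. The coinvariants of $R_0$ are $k1$ and $\phi$ is colinear, so $(\id\ot h)\alpha(f_i)=\phi(f_i)1$. Here $\phi(f_i)$ is an eigenvalue of $E_i$, hence nonzero. Thus $\alpha(f_i)$ is nonzero on every $V_j\ot H$. Bergman's theorem now gives $\cd(H)\le3$.
\end{proof}

\appendix

\section{The Grassmann algebra and $\mathfrak{osp}(1|2)$}\label{app}

We prove Proposition \ref{grass}. Let $k$ have characteristic zero. We regard $\Lambda$ as a superalgebra with $\theta_1,\theta_2$ odd and $w=\theta_1\theta_2$.

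The odd derivations $D_i=(1-w)\partial_i$, where $\partial_i=\partial/\partial\theta_i$, satisfy $\phi D_i=0$ and
\[
[D_1,D_1]=-2\theta_2\partial_1,\qquad[D_2,D_2]=2\theta_1\partial_2,\qquad[D_1,D_2]=\theta_1\partial_1-\theta_2\partial_2 .
\]
Together with their brackets they span the Lie superalgebra $\g=\mathfrak{osp}(1|2)$, whose even part is $\mathfrak{sl}_2$. Finite-dimensional $\g$-supermodules are completely reducible \cite{DH}. We write $\Hom_\g$ for even $\g$-linear maps. The maps $\mu,\eta,\phi$ of $\Lambda$ are $\g$-linear, hence so is $\delta$. Thus $\omega_\Lambda$ lifts to a monoidal functor from $\T_0$ to $\g$-supermodules.

\begin{lem}\label{ff}
This functor is fully faithful.
\end{lem}
\begin{proof}
By rigidity it suffices to consider $\Hom(n,0)$ with $n\ge1$. This space has a basis indexed by the noncrossing partitions $\pi$ of $\{1,\dots,n\}$, whose number is the Catalan number $C_n$. The image of $\pi$ is the functional
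\[
\phi_\pi(r_1\ot\dots\ot r_n)=\prod_{\{i_1<\dots<i_l\}\in\pi}\phi(r_{i_1}\cdots r_{i_l}).
\]

We first show that $\dim\Hom_\g(\Lambda^{\ot n},k)\le C_n$. Applying at most two of the $D_i$ to a nonzero element of $\Lambda$, we can obtain an element with nonzero constant term. Hence composition with the constant term is an injection
\[
\Hom_\g(\Lambda^{\ot n},k)\simeq\Hom_\g(\Lambda^{\ot(n-1)},\Lambda)\hookrightarrow\Hom_{\mathfrak{sl}_2}(\Lambda^{\ot(n-1)},k).
\]
The $\mathfrak{sl}_2$-character of $\Lambda$ is $q+2+q^{-1}$. So the last space has dimension $\binom{2n-2}{n-1}-\binom{2n-2}{n+1}=C_n$.

We now show that the span of the $\phi_\pi$ has dimension at least $C_n$. Write $\Lambda=k1\oplus U$, where $U=\ker\phi$ has the basis $\theta_1,\theta_2,y=1-w$. Compose $\phi_\pi$ with $\id-\eta\phi$ at every position that is not a singleton of $\pi$. The result lies in the span of the $\phi_{\pi'}$. It is supported on the summand of $(k1\oplus U)^{\ot n}$ that has $k1$ exactly at the singletons of $\pi$. It therefore suffices to prove, for all $n$, that the $\phi_\pi$ with $\pi$ free of singletons are linearly independent on $U^{\ot n}$.

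For such a $\pi$, let $\xi_\pi$ be the tensor with $\theta_1$ at the minimum of each block, $\theta_2$ at the maximum, and $y$ elsewhere. Then $\phi_\pi(\xi_\pi)=1$. Let $h_\pi(j)$ be the number of blocks with minimum $\le j$ and maximum $>j$. This is also the number of $\theta_1$ minus the number of $\theta_2$ among the first $j$ factors of $\xi_\pi$.

If $\phi_\pi(\xi_{\pi'})\ne0$, each block of $\pi$ contains either no odd factor of $\xi_{\pi'}$, or exactly one $\theta_1$ and one $\theta_2$. Hence $h_{\pi'}\le h_\pi$ pointwise. The function $h_\pi$ determines the minima and maxima of the blocks, and so it determines the noncrossing partition $\pi$. The matrix $\phi_\pi(\xi_{\pi'})$ is therefore unitriangular.
\end{proof}

\begin{proof}[Proof of Proposition \ref{grass}]
By Lemma \ref{ff}, $\overline\T_0$ is equivalent to a full subcategory of finite-dimensional $\g$-supermodules that is closed under direct sums and summands. This proves (i).

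By Proposition \ref{TK}, a finite-dimensional relative Hopf module over $\Lambda$ is an object $M$ of this subcategory with a $\g$-linear action $M\ot\Lambda\to M$. We claim that $M$ is free over $\Lambda$.

Let $J$ be the radical of $\Lambda$, and let $Y$ be a graded complement of $MJ$ in $M$. The map $Y\ot\Lambda\to M$ is surjective. If it had a nonzero kernel, the kernel would meet the socle $Y\ot w$, so $vw=0$ for some nonzero homogeneous $v\in Y$. The elements $w$, $D_1w$ and $D_2w$ lie in $J$, whereas $D_2D_1w\equiv1$ modulo $J$. The Leibniz rule then gives
\[
0=D_2D_1(vw)\equiv\pm v\pmod{MJ},
\]
a contradiction. This proves the claim.

Consequently the action induces a surjection $\Hom_\Lambda(M,M\ot\Lambda)\to\Hom_\Lambda(M,M)$, where maps of both parities are included. It is a morphism of finite-dimensional $\g$-supermodules. By complete reducibility $\id_M$ has an even $\g$-invariant preimage. This is the section required in (ii).
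\end{proof}

\end{document}
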